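\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks]{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-projectivity of Hardy modules]{Analytic discs and non-projectivity
of Hardy modules on quotients of bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

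\begin{abstract}
Let $\theta(\bD^d)$, $d\ge2$, be the quotient of the polydisc by the
pseudo-reflection group $G(m,t,d)$. Bhattacharyya, Bhowmik and Sau proved that
its Hardy spaces are projective neither among all Hilbert modules nor among the
cramped ones. They deduced this from the failure of Nehari's theorem.

We give a direct proof. Gluing the Hardy space, at the origin, to the Hardy
space of the diagonal disc produces an extension, and dominated convergence
shows that it does not split. The same proof applies to every pseudo-reflection
quotient of a bounded symmetric domain of dimension at least two. In an
independent second part we give short proofs of the two results obtained along
the original route: the failure of Nehari's theorem and the existence of a
non-split self-extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Background}

A theorem of Carlson, Clark, Foias and Williams \cite{CCFW} says that isometric
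modules over the disc algebra, $H^2(\bD)$ among them, are projective in the
category of modules similar to contractive ones. Several variables behave
differently. Projectivity and extensions have been studied over the polydisc
algebra in \cite{CC2,CG}, over the ball algebra in \cite{Guo}, and for more
general domains in \cite{DE}. Bhattacharyya, Bhowmik and Sau \cite{BBS} took up
the question for quotient domains, which we now describe.

Throughout, $d\ge2$ and $\Omega\subset\bC^d$ is a bounded symmetric domain in
its standard convex circular realization.

\begin{definition}
A \emph{pseudo-reflection} is a linear map of $\bC^d$ of finite order whose
fixed points form a hyperplane. A \emph{pseudo-reflection group} will mean a
finite group generated by such maps.
\end{definition}

Let $G$ be a pseudo-reflection group that preserves $\Omega$. By
\cite{Chevalley,ST}, the algebra of $G$-invariant polynomials has algebraically
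independent homogeneous generators $\theta_1,\dots,\theta_d$. Put
$\theta=(\theta_1,\dots,\theta_d)$. The \emph{quotient domain} $\theta(\Omega)$
contains $\theta(0)=0$, and its coordinates are written $p_1,\dots,p_d$. We
denote by $\cA=\cA(\theta(\Omega))$ the algebra of continuous functions on
$\overline{\theta(\Omega)}$ that are holomorphic in $\theta(\Omega)$. Each
one-dimensional representation $\rho$ of $G$ determines a Hardy space
$H^2_\rho=H^2_\rho(\theta(\Omega))$, recalled in Section~\ref{S:Hardy}.

The principal example is $\Omega=\bD^d$ with $G=G(m,t,d)$, where $t$ divides
$m$. This group consists of the monomial matrices whose non-zero entries are
$m$-th roots of unity with product an $(m/t)$-th root of unity. Following
\cite{Rudin82}, one takes $\theta_j$, for $j<d$, to be the $j$-th elementary
symmetric polynomial in $z_1^m,\dots,z_d^m$, and
$\theta_d=(z_1\cdots z_d)^{m/t}$. In particular,
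\begin{equation}\label{E:theta1}
\theta_1(z)=z_1^m+\dots+z_d^m .
\end{equation}

The algebraic language is that of \cite{DP,CC1}.

\begin{definition}
A \emph{Hilbert module} over $\cA$ is a Hilbert space with an $\cA$-module
structure such that $\|a\cdot h\|\le C\|a\|_\infty\|h\|$ for some constant $C$.
It is \emph{contractive} if $C=1$ will do. A \emph{module map} is a bounded
$\cA$-linear operator. A Hilbert module is \emph{cramped} if an invertible
module map carries it onto a contractive one. We write $\mathfrak H$ and
$\mathfrak C$ for the categories of all Hilbert modules and of the cramped
ones.
\end{definition}

\begin{definition}
An exact sequence of module maps
\[
0\longrightarrow\cK\longrightarrow\cJ\xrightarrow{\ \beta\ }\cH
\longrightarrow0
\]
\emph{splits} if $\beta S=I$ for some module map $S:\cH\to\cJ$. In either
category, $\Ext(\cH,\cK)=0$ means that all such sequences with the given end
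terms split, and $\cH$ is \emph{projective} if this holds for every $\cK$.
\end{definition}

Thus a single non-split sequence of contractive modules disproves projectivity
in both categories. The two parts of this note each produce such a sequence.

\begin{itemize}
\item Part 1 proves the following theorem. For $\Omega=\bD^d$ and $G=G(m,t,d)$
it is \cite[Theorem 6.1]{BBS}, which is Theorem 3 of the introduction there.

\begin{theorem}\label{T:main}
For all $\Omega$, $G$ and $\rho$ as above, $H^2_\rho(\theta(\Omega))$ is
projective neither in $\mathfrak H$ nor in $\mathfrak C$.
\end{theorem}

The proof in \cite{BBS} starts from the Hankel operator of Bakonyi and Timotin
\cite{BT} and shows that it still has no bounded symbol after averaging over
$G$. It then computes two groups of module maps, one of them by means of a
Brown--Halmos theorem from \cite{GSR}, and applies the Hom--Ext sequence of
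\cite{CC1}. None of these steps occurs in Part 1. The point here is that the
powers of $p_1/d$ tend to zero in $H^2_\rho$, yet act isometrically on the
Hardy space of the diagonal disc.

\item The route taken in \cite{BBS} yields two further results, Theorems 4.6
and 6.9 there. So that these are not lost, Part 2 gives short proofs of both.
It is not needed for Theorem~\ref{T:main}.

\begin{theorem}\label{T:second}
Let $\Omega=\bD^d$, and let $G$ and $\rho$ be arbitrary.
\begin{enumerate}
\item Some bounded big Hankel operator on $H^2_\rho$ has no bounded symbol.
\item $\Ext(H^2_\rho,H^2_\rho)\ne0$ in both $\mathfrak H$ and $\mathfrak C$.
\end{enumerate}
\end{theorem}
\end{itemize}

The ingredients of Part 1 are classical. The extension is a pullback, a
construction used for Hilbert modules in \cite{CC1}. That no non-zero operator
intertwines a strongly stable contraction with an isometry is a standard
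observation in the theory of contractions \cite{SNF}. The diagonal is suggested
by the fact that $H^2(\bD^2)$ restricts there to the Bergman space rather than
to $H^2(\bD)$; see \cite{Rudin69}. We have not seen these ingredients combined
as below. However, we have not consulted the full texts of
\cite{CC2,CG,DE,Guo}, and we claim no priority when $G$ is trivial.

Part 2 is a streamlining of known arguments. Bounded Hankel operators on the
bidisc without bounded symbols were found by Cotlar and Sadosky \cite{CS}, and
explicit ones appear in \cite{BT,Ferguson}. Up to sign, we use the real part of
the symbol in \cite{BT}, and we sum it over $G$ as in \cite{BBS}. Taking the
real part rules out cancellation between the singularities of the summands.

\part{Projectivity and analytic discs}

\section{Hardy modules of quotient domains}\label{S:Hardy}

Let $\partial\Omega$ be the \v Silov boundary of $\Omega$, and let $\nu$ be the
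probability measure on it that is invariant under the linear automorphisms of
$\Omega$. For the polydisc this is Haar measure on $\bT^d$. The space
$H^2(\Omega)$ consists of the holomorphic functions $F$ with
\[
\|F\|^2=\sup_{0<r<1}\int_{\partial\Omega}|F(rz)|^2\,d\nu(z)<\infty .
\]
Since $\nu$ is invariant under $z\mapsto\lambda z$ for $\lambda\in\bT$, the
terms of the homogeneous expansion of $F$ are mutually orthogonal.

Let $\rho$ be a one-dimensional representation of $G$. There is a non-zero
homogeneous polynomial $\ell_\rho$ such that the polynomials $F$ satisfying
$F\circ\sigma=\rho(\sigma)F$ for all $\sigma\in G$ are exactly the products of
$\ell_\rho$ with invariant polynomials \cite[Theorem 3.1]{Stanley}.

\begin{definition}[\cite{GSR,BBS}]
$H^2_\rho$ is the Hilbert space of holomorphic functions $f$ on
$\theta(\Omega)$ for which
\[
\Gamma f:=|G|^{-1/2}\,\ell_\rho\,(f\circ\theta)
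\]
lies in $H^2(\Omega)$, with the norm $\|f\|=\|\Gamma f\|$.
\end{definition}

Under pointwise multiplication $H^2_\rho$ is a contractive module. It contains
$\cA$, and
\begin{equation}\label{E:norm}
\|a\|^2=\frac1{|G|}\int_{\partial\Omega}|a\circ\theta|^2\,|\ell_\rho|^2\,d\nu
\qquad(a\in\cA).
\end{equation}

\begin{lemma}\label{L:eval}
The functional $f\mapsto f(0)$ is bounded on $H^2_\rho$.
\end{lemma}

\begin{proof}
The homogeneous term of degree $\deg\ell_\rho$ in $\Gamma f$ is
$f(0)\,\Gamma1$. By orthogonality, $|f(0)|\,\|1\|\le\|f\|$.
\end{proof}

\section{The Hardy module has a non-split extension}\label{S:main}

\subsection{Quotients of the polydisc}

\begin{thm}\label{T:polydisc}
For $G=G(m,t,d)$ and every $\rho$, the module $H^2_\rho(\theta(\bD^d))$ is
projective neither in $\mathfrak H$ nor in $\mathfrak C$.
\end{thm}

\begin{proof}
Put $u=p_1/d$, $\zeta=(1,\dots,1)$ and $k=m$. By \eqref{E:theta1},
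\begin{equation}\label{E:peak}
u(\theta(\lambda\zeta))=\lambda^k\quad(\lambda\in\bD)
\qquad\text{and}\qquad
|u\circ\theta|<1\quad\nu\text{-almost everywhere},
\end{equation}
since on $\bT^d$ the equality $|u\circ\theta|=1$ forces $z_1^m=z_2^m$.

\smallskip
\textbf{Step 1: The extension.}
Let $\cD$ be the space $H^2(\bD)$ with the contractive action
\[
(a\cdot g)(\lambda)=a(\theta(\lambda\zeta))\,g(\lambda)\qquad(a\in\cA),
\]
and set
\[
\cD_0=\{g\in\cD:g(0)=0\},\qquad
\cJ=\{(f,g)\in H^2_\rho\oplus\cD:f(0)=g(0)\}.
\]
Both subspaces are closed, the second by Lemma~\ref{L:eval}. Both are
submodules, because $a\in\cA$ multiplies each of $f(0)$ and $g(0)$ by $a(0)$.
We obtain a sequence of contractive modules
\begin{equation}\label{E:seq}
0\longrightarrow\cD_0\xrightarrow{\ g\mapsto(0,g)\ }\cJ
\xrightarrow{\ (f,g)\mapsto f\ }H^2_\rho\longrightarrow0 .
\end{equation}
It is exact, the last map being onto because $\cD$ contains the constants.

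\smallskip
\textbf{Step 2: It does not split.}
Suppose that a module map $S:H^2_\rho\to\cJ$ splits \eqref{E:seq}. Then
$S1=(1,g)$ with $g(0)=1$. By the first half of \eqref{E:peak},
$S(u^n)=u^n\cdot S1=(u^n,\lambda^{kn}g)$. Hence, for every $n$,
\[
1\le\|g\|^2=\|\lambda^{kn}g\|^2\le\|S(u^n)\|^2
\le\frac{\|S\|^2}{|G|}\int_{\partial\Omega}
|u\circ\theta|^{2n}\,|\ell_\rho|^2\,d\nu ,
\]
where the last step uses \eqref{E:norm}. By the second half of \eqref{E:peak}
and dominated convergence, the integral tends to $0$. This is a contradiction.
\end{proof}

\subsection{Quotients of other bounded symmetric domains}

Steps 1 and 2 used the choice of $\Omega$ and $G$ only through \eqref{E:peak}.
To obtain \eqref{E:peak} in general, we recall that the identity component $K$
of the group of linear automorphisms of $\Omega$ is a compact Lie group acting
transitively on $\partial\Omega$ \cite{KW}. Consequently $\nu$ is the image of
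the Haar measure of $K$ under any orbit map.

\begin{proof}[Proof of Theorem~\ref{T:main}]
It suffices to find a polynomial $u$, a point $\zeta\in\partial\Omega$ and an
integer $k\ge1$ satisfying \eqref{E:peak}. Let $k_j=\deg\theta_j$ and
$k=k_1k_2$. The polynomials $\theta_1^{k_2}$ and $\theta_2^{k_1}$ are linearly
independent and homogeneous of degree $k$. Hence some non-zero linear
combination $v=u\circ\theta$ of them has a zero on $\partial\Omega$. Let
$\zeta\in\partial\Omega$ be a point where $|v|$ attains its maximum over
$\overline\Omega$, and rescale $u$ so that $v(\zeta)=1$. Then
$v(\lambda\zeta)=\lambda^k$.

The function $\kappa\mapsto1-|v(\kappa\zeta)|^2$ on the connected group $K$ is
non-negative, real analytic and not identically zero. Its zero set therefore
has Haar measure zero, which means that $|v|<1$ almost everywhere on
$\partial\Omega$.
\end{proof}

\begin{remark}
The hypothesis $d\ge2$ enters only in \eqref{E:peak}. In one variable a
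homogeneous polynomial has constant modulus on $\bT$, so the construction
breaks down, as it must by \cite{CCFW}.
\end{remark}

\part{Hankel operators and self-extensions}

From now on $\Omega=\bD^d$, and $G$ is any pseudo-reflection group preserving
it. Each $\sigma\in G$ permutes the coordinates and multiplies them by
unimodular constants \cite{Rudin69}.

Let $\mu$ be the image of $|G|^{-1}|\ell_\rho|^2d\nu$ under $\theta$, and put
$L^2_\rho=L^2(\mu)$. Composition with $\theta$ identifies functions on
$\theta(\bT^d)$ with $G$-invariant functions on $\bT^d$. It preserves essential
bounds, since $\ell_\rho\ne0$ almost everywhere. We use the standard boundary
realization of $H^2_\rho$ \cite{GSR}: the formula defining $\Gamma$ gives a
unitary operator from $L^2_\rho$ onto
\[
\cL=\{F\in L^2(\bT^d):F\circ\sigma=\rho(\sigma)F\text{ for all }\sigma\in G\},
\]
and $H^2_\rho$ is the subspace of $L^2_\rho$ that corresponds to
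$\cL\cap H^2(\bD^d)$. Each homogeneous term of a function in
$\cL\cap H^2(\bD^d)$ is $\ell_\rho$ times a polynomial in $\theta$. Hence the
polynomials, and so $\cA$, are dense in $H^2_\rho$.

Let $Q$ be the orthogonal projection of $L^2(\bT^d)$ onto $H^2(\bD^d)^\perp$,
and $Q_\rho$ that of $L^2_\rho$ onto $(H^2_\rho)^\perp$. Since $Q$ commutes
with the action of $G$, we have $\Gamma Q_\rho=Q\Gamma$.

\section{A big Hankel operator without a bounded symbol}

\begin{definition}
The \emph{big Hankel operator} with symbol $\varphi\in L^2_\rho$ is given by
$H_\varphi f=Q_\rho(\varphi f)$ for $f\in\cA$. When it is bounded for the norm
of $H^2_\rho$, we extend it to $H^2_\rho$ by continuity.
\end{definition}

Two symbols give the same operator exactly when their difference lies in
$H^2_\rho$. The function
\[
\Phi(z)=\sum_{\sigma\in G}\log|\sigma(z)_1-\sigma(z)_2|\qquad(z\in\bT^d)
\]
is square integrable and $G$-invariant, so $\Phi=\varphi\circ\theta$ for some
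$\varphi\in L^2_\rho$. We fix this $\varphi$. The next result is
Theorem~\ref{T:second}(1).

\begin{thm}\label{T:Nehari}
The operator $H_\varphi$ is bounded, but $\varphi+g\notin L^\infty(\mu)$ for
every $g\in H^2_\rho$.
\end{thm}

\begin{proof}
Let $Q_n$ be the projection of $L^2(\bT^d)$ onto the closed span of the
monomials in which $z_n$ has a negative exponent. By Parseval's identity,
$Q\le Q_1+\dots+Q_d$. Each summand of $\Phi$ has the form $h=\log|1-w|$, where
$w=cz_j\bar z_k$, $j\ne k$ and $|c|=1$. Let $F=\Gamma f$ with $f\in\cA$. For
$n\ne j,k$ we have $Q_n(hF)=0$. Next,
\[
h=\Log(1-w)-i\Arg(1-w).
\]
Here $\Log(1-w)=-\sum_{s\ge1}w^s/s$ contains no negative power of $z_j$, and
$|\Arg(1-w)|\le\pi/2$. Thus $\|Q_j(hF)\|\le\frac\pi2\|F\|$. Replacing $w$ by
$\bar w$ gives the same bound for $Q_k$, so $\|Q(hF)\|\le\pi\|F\|$. Summing
over $G$,
\[
\|H_\varphi f\|=\|Q(\Phi F)\|\le\pi|G|\,\|f\|.
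\]

Now let $g\in H^2_\rho$ and $N=\deg\ell_\rho$. The homogeneous term of degree
$N$ in $\ell_\rho\,(g\circ\theta)$ is $g(0)\ell_\rho$. With $d\lambda$ denoting
normalized arc length, this says that for almost every $z\in\bT^d$,
\[
g(0)\ell_\rho(z)
=\int_\bT\lambda^{-N}\ell_\rho(\lambda z)\,g(\theta(\lambda z))\,d\lambda
=\ell_\rho(z)\int_\bT g(\theta(\lambda z))\,d\lambda .
\]
Since $\Phi(\lambda z)=\Phi(z)$, averaging $\Phi+g\circ\theta$ over
$\lambda\in\bT$ gives $\Phi+g(0)$. If $\varphi+g$ were essentially bounded,
then $\Phi$ would be too. But every summand of $\Phi$ is at most $\log2$, and
the summand $\log|z_1-z_2|$ is not essentially bounded below.
\end{proof}

\section{A non-split self-extension}

As in \cite{BBS}, the Hankel operator determines an extension. Writing that
extension down explicitly proves Theorem~\ref{T:second}(2) without the Hom--Ext
sequence or the Brown--Halmos relations.

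\begin{thm}
The space
$\cJ_\varphi=\{(f,g)\in H^2_\rho\oplus L^2_\rho:Q_\rho g=H_\varphi f\}$ is a
contractive module, and the sequence
\[
0\longrightarrow H^2_\rho\xrightarrow{\ g\mapsto(0,g)\ }\cJ_\varphi
\xrightarrow{\ (f,g)\mapsto f\ }H^2_\rho\longrightarrow0
\]
is exact and does not split.
\end{thm}

\begin{proof}
Let $a\in\cA$. Since $aH^2_\rho\subset H^2_\rho$, we have
$Q_\rho(ag)=Q_\rho(aQ_\rho g)$ for $g\in L^2_\rho$. Hence
$H_\varphi(af)=Q_\rho(aH_\varphi f)$ for $f\in\cA$, and by continuity for all
$f\in H^2_\rho$. These two identities show that the closed subspace
$\cJ_\varphi$ is a submodule. The second map is onto because
$(f,H_\varphi f)\in\cJ_\varphi$, and its kernel is $0\oplus H^2_\rho$.

Suppose that $S$ splits the sequence, and write $S1=(1,\psi)$ and $C=\|S\|$.
Then $\psi-\varphi\in H^2_\rho$, and $\|a\psi\|\le\|Sa\|\le C\|a\|$ for
$a\in\cA$, all norms being Hilbert space norms. So the integrable $G$-invariant
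function $W=(C^2-|\psi\circ\theta|^2)\,|\ell_\rho|^2$ satisfies
\begin{equation}\label{E:pos}
\int_{\bT^d}|q|^2\,W\,d\nu\ge0
\end{equation}
for every invariant polynomial $q$.

An invariant trigonometric polynomial becomes an invariant polynomial when
multiplied by a high power of the unimodular invariant $(z_1\cdots z_d)^{|G|}$.
Thus \eqref{E:pos} holds for invariant trigonometric polynomials. By uniform
approximation and averaging over $G$, it holds for all continuous invariant
$q$. Given a continuous $\chi\ge0$ on $\bT^d$, take
$q=(\sum_{\sigma\in G}\chi\circ\sigma)^{1/2}$ to get
$\int\chi W\,d\nu\ge0$. Therefore $W\ge0$, that is, $|\psi|\le C$ almost
everywhere. This contradicts Theorem~\ref{T:Nehari}.
\end{proof}

\end{document}
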